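\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\plp}{p_{1,\ell p}}

\title{A short proof of the long paths theorem\\ for $1$-independent random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random subgraph of a graph $G$ is $1$-independent if vertex-disjoint sets of edges behave independently. Let $\plp(G)$ be the edge-probability above which every such model has open paths of every length with positive probability. Day, Falgas-Ravry and Hancock proved that $\plp(\Z)=3/4$, and that $\plp(\Z\times P_2)=2/3$ for the ladder. Their lower bound for the ladder rests on a delicate analysis of three coupled non-linear recurrences.

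We give a short, self-contained proof of their theorem. The vertex states in our constructions have explicit distributions, governed by one parameter which decreases linearly from $1$ to $0$. The ladder then inherits its bound from the line, with the probability of a closed edge multiplied by $4/3$.
\end{abstract}

\section{Introduction}

\subsection{Bond percolation models and $1$-independence}

A \emph{bond percolation model} on a graph $G$ is a probability measure $\mu$ on the subsets of $E(G)$. Edges in the random subset are \emph{open}, and the others are \emph{closed}.

\begin{definition}
The model $\mu$ is \emph{$1$-independent}, or a \emph{$1$-ipm}, if the states of the edges in $F_1$ are independent of those in $F_2$ whenever no edge of $F_1$ shares a vertex with an edge of $F_2$. We write $\mathcal{M}_{1,\geqslant p}(G)$ for the set of $1$-ipms on $G$ in which every edge is open with probability at least $p$.
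\end{definition}

Suppose the vertices receive independent random states, and the state of each edge is a function of the states of its ends. The resulting model is called \emph{vertex-based}, and it is clearly $1$-independent. All our constructions are of this kind.

\subsection{Critical probabilities}

Renormalisation arguments naturally produce $1$-independent models (see for example~\cite{BBW}), so one would like to know what can be deduced about such a model from its edge-probabilities alone. For an infinite, locally finite connected graph $G$, the \emph{long paths critical probability} is
\[
\plp(G):=\inf\bigl\{p:\ \mu(\exists\text{ open path of length }n)>0\ \ \forall n\in\N,\ \forall\mu\in\mathcal{M}_{1,\geqslant p}(G)\bigr\}.
\]
Similarly, $p_{1,c}(G)$ is the infimum of those $p$ for which every $\mu\in\mathcal{M}_{1,\geqslant p}(G)$ almost surely has an infinite open component. Our subject is the long paths theorem of Day, Falgas-Ravry and Hancock~\cite[Theorem~1.11]{DFH}.

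\begin{theorem}[Day, Falgas-Ravry and Hancock]\label{thm:main}
The following hold:
\begin{enumerate}[(i)]
\item $\plp(\Z)=\frac34$;
\item $\plp(\Z\times P_2)=\frac23$.
\end{enumerate}
\end{theorem}

\subsection{Previous work}

Part (i) is implicit in work of Liggett, Schonmann and Stacey~\cite{LSS} and of Balister and Bollob\'as~\cite{BB}. In~\cite{DFH} its lower bound is deduced from the exact solution of an extremal problem on finite paths, using measures with complex vertex weights.

The hard part of Theorem~\ref{thm:main} is the lower bound in (ii). The proof in~\cite[Section~6]{DFH} uses a three-state model devised by Walters and Falgas-Ravry~\cite{FR}. The state probabilities are given by three coupled recurrences, which aim to make each edge open with probability exactly $p$. A five-part induction shows that these sequences are monotone and define probability distributions, and a further argument shows that they reach zero. We know of no other proof.

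Among later results, Falgas-Ravry and Pfenninger~\cite{FRP} showed that $\plp(\Z\times K_n)\to4-2\sqrt3$, and Balister, Johnston, Savery and Scott~\cite{BJSS} showed that $0.555\leqslant p_{1,c}(\Z^2)\leqslant0.8457$. The ladder results of~\cite{DFH} were applied to transversals of multipartite graphs in~\cite{BFS}.

\subsection{Our contributions}

We prove Theorem~\ref{thm:main} in full, using no outside results. The lower bounds take the following explicit form.

\begin{theorem}\label{thm:constructions}
For every $N\in\N$ there exist
\begin{enumerate}[(i)]
\item a $1$-ipm on $\Z$ in which each edge is closed with probability at most $\frac14+\frac1N$ and each open component has at most $2N$ vertices;
\item a $1$-ipm on $\Z\times P_2$ in which each edge is closed with probability at most $\frac43\bigl(\frac14+\frac1N\bigr)$ and each open component has at most $4N$ vertices.
\end{enumerate}
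\end{theorem}

The rules deciding which edges are open are not new. We take them from~\cite{BB} for the line and from~\cite{FR,DFH} for the ladder, and the reason they block crossings is the one given in~\cite{DFH}. What is new is the choice of distributions. We write down a one-parameter family in which every rung is closed with probability at most $1/3$, whatever the parameter, and in which a horizontal edge is at most $4/3$ times as likely to be closed as the corresponding edge of the line. It is then enough to let the parameter drift slowly, and no recurrence has to be analysed.

For the upper bounds, we replace the two coupled sequences of conditional probabilities in~\cite[Section~3]{DFH} by one linear inequality. For the line this inequality is noted in~\cite[Section~5]{DFH}, and inequalities of its type are familiar from Shearer's work on the local lemma~\cite{Sh}.

The paper~\cite{DFH} has two other groups of results. We do not revisit its connectivity functions of finite graphs. As a supplement, we derive its two lower bounds on $p_{1,c}$ \cite[Theorems~1.7 and~1.8]{DFH} from a common lemma. Let $\theta_{\mathrm{site}}$ be the critical probability of independent site percolation on $\Z^2$.

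\begin{theorem}[Day, Falgas-Ravry and Hancock]\label{thm:pc}
The following hold:
\begin{enumerate}[(i)]
\item $p_{1,c}(\Z^d)\geqslant4-2\sqrt3$ for every $d\geqslant2$;
\item $p_{1,c}(\Z^2)\geqslant\theta_{\mathrm{site}}^2+\frac12(1-\theta_{\mathrm{site}})$.
\end{enumerate}
\end{theorem}

Both constructions for Theorem~\ref{thm:pc} are those of~\cite{DFH}. The proof of (i) was already short, and we only rephrase it. In (ii), a first moment estimate replaces a coupling and an appeal to the Harris--Kesten theorem. (It is remarked in~\cite{DFH}, without details, that a branching process could be used at this point.)

\subsection{Organisation of the paper}

Section~\ref{sec:upper} contains the upper bounds in Theorem~\ref{thm:main}, and Sections~\ref{sec:line} and~\ref{sec:ladder} contain the lower bounds. Section~\ref{sec:pc}, which is independent of these, proves Theorem~\ref{thm:pc}. We close with a problem in Section~\ref{sec:open}.

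\subsection{Notation}

We write $P_n$ for the path on $\{1,\dots,n\}$, $v(G)$ for the number of vertices of $G$, and $\times$ for the Cartesian product. \emph{Column $n$} of $\Z\times G$ is the copy of $G$ on $\{n\}\times V(G)$. Edges between consecutive columns are \emph{horizontal}, and the edges inside the columns of the ladder $\Z\times P_2$ are \emph{rungs}. We set $x_+:=\max(x,0)$. Theorem numbers in~\cite{DFH} refer to the arXiv version.

\section{An upper bound for $\plp(\Z\times G)$}\label{sec:upper}

\begin{lemma}\label{lem:upper}
Let $G$ be a finite connected graph and let $\mu\in\mathcal{M}_{1,\geqslant p}(\Z\times G)$. Suppose that each column is connected by its own open edges with probability at least $f>0$, where $f^2\geqslant4(1-p)^{v(G)}$. Then for every $n\in\N$, with probability at least $(f/2)^n$ there is an open path from column $1$ to column $n$.
\end{lemma}

\begin{proof}
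Let $V_n$ be the event that column $n$ is connected, and let $B_n$ be the event that all edges between columns $n-1$ and $n$ are closed. These edges form a matching, so $\mu(B_n)\leqslant(1-p)^{v(G)}\leqslant f^2/4$. Let $A_n$ be the event that $V_1,\dots,V_n$ all occur and none of $B_2,\dots,B_n$ does. Put $a_n:=\mu(A_n)$, with $A_0$ the certain event. On $A_n$ the required path exists.

For $n\geqslant2$ we have $A_n\supseteq(A_{n-1}\cap V_n)\setminus(A_{n-2}\cap B_n)$. In each of these two intersections, the events are determined by disjoint sets of columns. Hence
\[
a_n\geqslant f a_{n-1}-\frac{f^2}{4}a_{n-2},\qquad\text{that is,}\qquad
a_n-\frac f2a_{n-1}\geqslant\frac f2\Bigl(a_{n-1}-\frac f2a_{n-2}\Bigr).
\]
Since $a_1\geqslant\frac f2a_0$, induction gives $a_n\geqslant\frac f2a_{n-1}$ for all $n\geqslant1$.
\end{proof}

\section{The line lattice $\Z$}\label{sec:line}

Fix $N\in\N$, and define a sequence $(t_n)_{n\in\Z}$ of period $N+1$ by
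\[
t_n:=1-\frac nN\qquad\text{for }0\leqslant n\leqslant N.
\]
A \emph{block} is a translate of $\{0,\dots,N\}$ by a multiple of $N+1$. Thus $t_n=1$ at the start of each block and $t_n=0$ at its end, and any $2N+1$ consecutive integers contain a block. Since $t_{n+1}\geqslant t_n-\frac1N$ for every $n$,
\begin{equation}\label{eq:drift}
t_n(1-t_{n+1})\leqslant t_n(1-t_n)+\frac1N\leqslant\frac14+\frac1N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constructions}(i)]
Independently for each $n$, let $S_n=2$ with probability $t_n$, and $S_n=0$ otherwise. Declare $\{n,n+1\}$ open if and only if $S_n\leqslant S_{n+1}$. The probability that this edge is closed is the left-hand side of~\eqref{eq:drift}. Every block starts in state $2$ and ends in state $0$, so it contains a closed edge. Hence no component has more than $2N$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
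For $p\geqslant\frac34$, Lemma~\ref{lem:upper} applies with $G=P_1$ and $f=1$, which gives the upper bound. For the lower bound, let $N\to\infty$ in Theorem~\ref{thm:constructions}(i).
\end{proof}

\section{The ladder lattice $\Z\times P_2$}\label{sec:ladder}

We keep $N$ and $(t_n)$ from Section~\ref{sec:line}. Call a vertex $(n,y)$ \emph{even} or \emph{odd} according to the parity of $n+y$, so that every edge has one end of each kind. Give the vertices independent states as follows, where $v$ lies in column $n$.
\begin{itemize}
\item If $v$ is even then, as on the line, $S_v=2$ with probability $t_n$ and $S_v=0$ otherwise.
\item If $v$ is odd, pick $U_v$ uniformly from $[0,3)$ and set
\[
S_v:=\begin{cases}
2&\text{if }U_v<4t_n-1,\\
1&\text{if }4t_n-1\leqslant U_v<4t_n,\\
0&\text{if }4t_n\leqslant U_v.
\end{cases}
\]
\end{itemize}
A horizontal edge is closed if and only if its left end has a larger state than its right end. A rung is closed if and only if one end has state $0$ and the other has state $2$. This defines a vertex-based $1$-ipm $\mu$.

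\begin{claim}\label{claim:prob}
Every edge is closed with probability at most $\frac43\bigl(\frac14+\frac1N\bigr)$.
\end{claim}

\begin{proof}
An odd vertex $v$ in column $n$ satisfies
\[
\mu(S_v\geqslant1)\leqslant\tfrac43t_n\qquad\text{and}\qquad\mu(S_v\leqslant1)\leqslant\tfrac43(1-t_n).
\]
For an even vertex these two probabilities are $t_n$ and $1-t_n$. If a horizontal edge between columns $n$ and $n+1$ is closed, then its left end has state at least $1$ and its right end has state at most $1$. Exactly one end is odd, so this has probability at most $\frac43t_n(1-t_{n+1})$, and~\eqref{eq:drift} applies.

Writing $t=t_n$, the rung in column $n$ is closed with probability
\[
t\cdot\frac{(3-4t)_+}{3}+(1-t)\cdot\frac{(4t-1)_+}{3}.
\]
If $\frac14\leqslant t\leqslant\frac34$, this equals $\frac13\bigl(8t(1-t)-1\bigr)\leqslant\frac13$. Otherwise one term vanishes and the other is at most $\min(t,1-t)<\frac14$.
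\end{proof}

\begin{claim}\label{claim:cross}
No open path joins the first column of a block to its last column.
\end{claim}

\begin{proof}
Suppose there is such a path, and take a shortest one, directed from the first column to the last. It stays inside the block. Between any two consecutive columns of the block it uses an odd number of the two available edges, hence exactly one. So all its horizontal steps go to the right, and the state cannot decrease along them.

The path starts in state $2$, because $t_n=1$ in the first column, and ends in state $0$, because $t_n=0$ in the last. Let $u$ be its last vertex in state $2$, and let $v$ be the next vertex. The state decreases from $u$ to $v$, so $uv$ is a rung. As this rung is open, $S_v=1$. Thus $v$ is odd and is not the end of the path. The next step is horizontal, so it leads to an even vertex $w$ with $S_w\geqslant1$. But then $S_w=2$, contrary to the choice of $u$.
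\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constructions}(ii)]
Claim~\ref{claim:prob} gives the bound on edge-probabilities. By Claim~\ref{claim:cross}, each open component meets at most $2N$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $p\geqslant\frac23$ we have $p^2\geqslant4(1-p)^2$, so Lemma~\ref{lem:upper} applies with $G=P_2$ and $f=p$. This gives the upper bound. For the lower bound, let $N\to\infty$ in Theorem~\ref{thm:constructions}(ii).
\end{proof}

\begin{remark}
The constants are explained by the middle of a block, where $t_n$ is close to $\frac12$. Suppose that even vertices take the states $0$ and $2$ with equal probability, while odd vertices take the state $1$ with probability $b$ and are otherwise unbiased. A horizontal edge is then closed with probability $(1+b)/4$, and a rung with probability $(1-b)/2$. These agree when $b=\frac13$, which is why state $1$ is given a window of length $1$ in an interval of length $3$.
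\end{remark}

\section{Lower bounds on $p_{1,c}(\Z^d)$}\label{sec:pc}

In this section each vertex independently receives either a \emph{colour} or an \emph{arrow} pointing to one of its neighbours. An edge is open if and only if its ends have the same colour or one end points to the other.

\begin{lemma}\label{lem:arrow}
If both ends of an open path are coloured, then all its vertices are coloured, with the same colour.
\end{lemma}

\begin{proof}
A maximal run of $m\geqslant1$ uncoloured vertices would meet $m+1$ edges of the path. Each of these edges must carry an arrow from the run, which has only $m$ arrows. So all vertices of the path are coloured, and consecutive ones have the same colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}(i)]
Let $s:=\sqrt3-1$, so that $s^2=1-s+s^2/2=4-2\sqrt3$. Let $T_k$ be the set of vertices of $\ell_\infty$-norm $k$. A vertex of $T_{k+1}$ has at most one neighbour in $T_k$. For each $j\geqslant0$:
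\begin{itemize}
\item vertices of $T_{3j}$ have colour $j$;
\item a vertex of $T_{3j+1}$ has colour $j+1$ with probability $s/2$, and otherwise has colour $j$;
\item a vertex of $T_{3j+2}$ has colour $j+1$ with probability $s$, and otherwise points to a fixed neighbour of least norm.
\end{itemize}
Edges inside $T_{3j}$, $T_{3j+1}$ and $T_{3j+2}$ are open with probability at least $1$, $(s/2)^2+(1-s/2)^2$ and $s^2$ respectively. Edges leading outwards from these sets are open with probability at least $1-s/2$, $1-(1-s/2)s$ and $s$ respectively. All six numbers are at least $s^2$. By Lemma~\ref{lem:arrow}, a component meets at most one of the sets $T_{3j}$, so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}(ii)]
Fix $0<\theta<\theta_{\mathrm{site}}$. Each vertex is red with probability $\theta$, and otherwise points left or down, with equal probability. Every edge is then open with probability $\theta^2+\frac12(1-\theta)$.

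Following the arrows never revisits a vertex, so almost surely it leads from every vertex to a red one. By Lemma~\ref{lem:arrow}, each component therefore consists of one red cluster, which is almost surely finite, and the vertices whose arrows lead into it. The expected number of vertices whose arrows lead to a given vertex in $k$ steps is at most $2^k\bigl(\frac{1-\theta}2\bigr)^k=(1-\theta)^k$, which is summable. So all components are almost surely finite. Now let $\theta\to\theta_{\mathrm{site}}$.
\end{proof}

\section{Open problems}\label{sec:open}

Claim~\ref{claim:cross} relies on the fact that a crossing of the ladder never steps to the left. This fails as soon as there are three rows, and we do not know whether a slowly drifting family of distributions can still be optimal. The first case is the following, where the answer is known to lie in $[4-2\sqrt3,\frac23]$ by~\cite[Theorem~1.12]{DFH}.

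\begin{problem}
Determine $\plp(\Z\times P_3)$.
\end{problem}

\end{document}
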